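\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\prk}{prk}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Bounded strength and partition rank loci via linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baily and Danelon proved that the locus of strength at most $r$ is always closed exactly when $r\leq 1$, and that the locus of partition rank at most $r$ is always closed exactly when $r\leq 2$. We give a short elementary proof of their theorem. A restriction to lines replaces inverse limits of polynomial rings, and a rank condition on one matrix replaces curve selection and Gr\"obner bases. The proof works in every characteristic and produces counterexamples in an explicit number of variables.
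\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a form of degree $d\geq 2$ over an algebraically closed field $k$ of any characteristic. Its \textit{strength} is the least length $r$ of an expression
\begin{equation}\label{eq:decomp}
f=g_1h_1+\dots+g_rh_r
\end{equation}
in which all factors are forms of positive degree. The notion goes back to Schmidt \cite{Sch85} and is central to the work of Ananyan--Hochster \cite{AH20}. Viewing a $d$-way tensor as a multilinear form in $d$ groups of variables, and asking $g_j$ and $h_j$ to be multilinear in complementary sets of groups, gives Naslund's \textit{partition rank} $\prk$ \cite{Nas20}.

Both invariants can go up in a limit. Ballico--Bik--Oneto--Ventura \cite{BBOV22} discovered this for quartics of strength at most $3$, and Baily--Danelon \cite{BD26} settled the remaining cases of the following table in characteristic zero.

\begin{center}
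\begin{tabular}{l|c|c|c}
 & $r=1$ & $r=2$ & $r\geq 3$\\
\hline
Strength $\leq r$ & closed & not closed in general & not closed in general\\
Partition rank $\leq r$ & closed & closed & not closed in general
\end{tabular}
\end{center}

The first column is classical: each of these loci is a finite union of cones over images of products of two projective spaces. We reprove all the other entries, in the following form.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[(a)]
\item For every $r\geq 2$, some quartic form of strength $r+1$ lies in the Zariski closure of the quartics of strength at most $r$.
\item For all $n$ and $d$, the tensors of partition rank at most $2$ form a closed subset of $(k^n)^{\otimes d}$.
\item For every $r\geq 3$, some $4$-way tensor of partition rank $r+1$ lies in the Zariski closure of the tensors of partition rank at most $r$.
\end{enumerate}
\end{theorem}

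Our first examples are a quartic in $106$ variables and a tensor in $(k^{131})^{\otimes 4}$; we have not optimized these numbers. The lack of an explicit form whose strength goes up in a limit was pointed out in \cite[Remark~1.5]{BDLZ25}. The examples of \cite{BD26} are explicit except for the number of variables, for which no bound is given.

\subsection{Structure of the paper}
In both \cite{BBOV22} and \cite{BD26}, a counterexample is first found in a ring where some variables have degree two. The hard step is to replace those variables by quadrics without lowering the rank. Both papers do so in an inverse limit of polynomial rings, using the theorem of Erman--Sam--Snowden \cite{ESS19} that this limit is a polynomial ring and a compactness lemma of Bik \cite{Bik20}.

In Section~\ref{sec:technique} we take this step directly. In degree four, every product in \eqref{eq:decomp} has a factor of degree at most two. By solving linear equations, we restrict the variables of each quadric to a line on which these small factors are even functions of the parameter. The even part of \eqref{eq:decomp} is then a decomposition in the original ring. Choosing the lines one after another so as to remove cross terms is the idea of Brauer's diagonalization method \cite{Bra45}. To reach every $r$ we add products of new variables, following the suspension idea of \cite{BD26}. We take both new variables of degree two, so that only quadrics ever need to be substituted.

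Section~\ref{sec:strength} proves (a), and Section~\ref{sec:prk} proves (b) and then (c). The starting polynomials in Lemmas~\ref{lem:H} and~\ref{lem:T}, their degenerations, and the short arguments for their ranks are adapted from \cite[Sections~3 and~4.2]{BD26}, which in turn draws on \cite{BBOV22}. We prove both lemmas in full but claim no novelty for them.

For (b), the proof in \cite{BD26} realizes a limit along a formal curve and runs Buchberger's algorithm on the resulting ideal. We instead impose one determinantal condition and project from a projective variety, as in the usual proof that bounded slice rank is closed (see \cite{DES17} or the introduction of \cite{BBOV22}). The common factor and the one extra generator found in \cite{BD26} then come from the rank--nullity theorem.

The only outside facts we use are unique factorization of polynomials and the closedness of the projection $P\times V\to V$ for a projective variety $P$ and an affine space $V$.

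\subsection{AI use disclosure}
This note was written by Claude (Anthropic). No computer algebra was used.

\section{Polynomial rings with quadratic variables}\label{sec:technique}

\subsection{The two gradings}
Let $\cA=k[x_1,\dots,x_n,p_1,\dots,p_m]$. We call the $x_a$ \textit{linear variables} and the $p_i$ \textit{quadratic variables}, and we treat two kinds of grading at once.
\begin{enumerate}
\item[(S)] $\cA$ is $\N$-graded, with $\deg x_a=1$ and $\deg p_i=2$. A \textit{quartic} is a homogeneous element of degree $4$.
\item[(T)] $\cA$ is $\N^4$-graded, each $\deg x_a$ is one of the unit vectors $e_1,\dots,e_4$, and each $\deg p_i$ is a sum of two distinct unit vectors. A \textit{quartic} is a homogeneous element of degree $\mathbf 1=(1,1,1,1)$.
\end{enumerate}
We regard $0$ as homogeneous of every degree.

\begin{defn}
The \textit{rank} $\rk(f)$ of a quartic $f\in\cA$ is the least length of a decomposition \eqref{eq:decomp} in which $g_j,h_j\in\cA$ are homogeneous of nonzero degrees adding up to $\deg f$. We call $f$ an \textit{$r$-limit} if there is a polynomial $F(t)$, with quartics as coefficients, such that $F(0)=f$ and $\rk(F(t))\leq r$ for all $t\in k\setminus\{0\}$.
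\end{defn}

We always name the factors so that $g_j$ has total degree one or two. If there are no quadratic variables, then rank is strength in case (S) and partition rank in case (T).

\subsection{Substitution and suspension}
Fix $N\geq 1$. For each $p_i$, introduce a block $Z_i$ of $2N$ new linear variables $z_{il},z'_{il}$, with degrees independent of $l$ and satisfying $\deg z_{il}+\deg z'_{il}=\deg p_i$. Put
\[
Q_i\coloneqq\sum_{l=1}^N z_{il}z'_{il},\qquad f^{[N]}\coloneqq f(x_1,\dots,x_n,Q_1,\dots,Q_m).
\]
If $f$ is a quartic, then $f^{[N]}$ is an ordinary quartic form or $4$-way tensor in $n+2mN$ variables.

\begin{lemma}[Substitution]\label{lem:substitution}
Let $f\in\cA$ be a quartic and let $N>r(n+m)$. If $\rk(f^{[N]})\leq r$, then $\rk(f)\leq r$.
\end{lemma}

\begin{proof}
Write $f^{[N]}=\sum_{j=1}^r g_jh_j$. For $i=1,\dots,m$ in turn, we substitute $Z_i\mapsto s_ic_i$, where $s_i$ is a new variable and $c_i\in k^{2N}$ is chosen as follows. Once $c_1,\dots,c_{i-1}$ are fixed, the coefficients in $g_1,\dots,g_r$ of the monomials
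\begin{equation}\label{eq:odd}
s_i,\qquad x_as_i\quad(1\leq a\leq n),\qquad s_bs_i\quad(1\leq b<i)
\end{equation}
are linear forms in $c_i$, unaffected by later choices. There are $r(n+i)<N$ of them, so they vanish on a subspace $W\subseteq k^{2N}$ of dimension greater than $N$. The nondegenerate quadric $Q_i$ cannot vanish on such a subspace. Choose $c_i\in W$ with $Q_i(c_i)=1$.

After these substitutions, the left-hand side is $f(x_1,\dots,x_n,s_1^2,\dots,s_m^2)$. Each $g_j$ is also even in every $s_i$, since \eqref{eq:odd} lists all monomials of degree at most two that are odd in some $s_i$. Therefore the identity remains true if we delete from the $h_j$ all monomials that are odd in some $s_i$. Writing $p_i$ for $s_i^2$, we obtain $f=\sum_{j=1}^r g'_jh'_j$ in $\cA$.

It remains to check degrees. Consider a monomial of an original factor $g_j$ or $h_j$ that contributes to $g'_j$ or $h'_j$. It is a product of at most three variables, so either none or exactly two of them come from $Z_i$. The product of two such variables has the degree of $p_i$: this is clear in case (S), and in case (T) multilinearity forces one $z$ and one $z'$. Hence $g'_j,h'_j$ are homogeneous of the same degrees as $g_j,h_j$.
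\end{proof}

\begin{lemma}[Suspension]\label{lem:suspension}
Let $f\in\cA$ be a quartic, and let $\alpha,\beta$ be new quadratic variables with $\deg\alpha+\deg\beta=\deg f$. Then $f+\alpha\beta$ has rank $\rk(f)+1$ in $\cA[\alpha,\beta]$.
\end{lemma}

\begin{proof}
Only the lower bound needs proof. In a decomposition of $f+\alpha\beta$, some product contains the monomial $\alpha\beta$. One of its factors is then $\lambda\alpha+\mu\beta+g$, with $\lambda,\mu\in k$, $\lambda\neq0$, and $g\in\cA$ homogeneous of the same degree as $\alpha$. The substitution $\alpha\mapsto-g/\lambda$, $\beta\mapsto0$ preserves degrees, kills that product, and sends $f+\alpha\beta$ to $f$.
\end{proof}

\begin{cor}\label{cor:technique}
Let $f\in\cA$ be an $r_0$-limit of rank $r_0+1$. Let $\ell\geq0$, $r=r_0+\ell$ and $N>r(n+m+2\ell)$, and take $\ell$ pairs of new variables $\alpha_i,\beta_i$ as in Lemma~\ref{lem:suspension}. Then
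\[
(f+\alpha_1\beta_1+\dots+\alpha_\ell\beta_\ell)^{[N]}
\]
has rank $r+1$ and lies in the Zariski closure of the locus of rank at most $r$.
\end{cor}

\begin{proof}
The quartic $f+\sum_i\alpha_i\beta_i$ is an $r$-limit, and it has rank $r+1$ by Lemma~\ref{lem:suspension}. Substituting quadrics turns decompositions into decompositions, so the result is an $r$-limit of rank at most $r+1$. By Lemma~\ref{lem:substitution} its rank exceeds $r$.
\end{proof}

\section{Strength}\label{sec:strength}

Give $k[x,y,p,q,u,v]$ the grading (S), with $x,y$ linear and $p,q,u,v$ quadratic.

\begin{lemma}\label{lem:H}
The quartic $H\coloneqq x^2u+xyv+y^2q+p^2$ is a $2$-limit of rank $3$.
\end{lemma}

\begin{proof}
It is a $2$-limit because
\[
(x^2+t^2q)(y^2+t^2u)-(xy+tp)(xy-tp-t^2v)=t^2\left(H+tpv+t^2qu\right),
\]
and $H=x(xu+yv)+y^2q+p^2$ has rank at most $3$. Suppose that $H=g_1h_1+g_2h_2$.

If $g_1$ has degree one, let $(a,b)\neq(0,0)$ be a zero of it and substitute $(x,y)=(as,bs)$. Then $H$ becomes $s^2U+p^2$ with $U=a^2u+abv+b^2q\neq0$. Taking $U$ as a coordinate, this polynomial is linear in $U$ with coprime coefficients, hence irreducible. But it is also the image of $g_2h_2$, a contradiction. The same applies to $g_2$.

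So each of the four factors is a quadric in $x,y$ plus a linear combination of $p,q,u,v$. Let $L$ be the span of these four linear combinations. The coefficients of $x^2,xy,y^2$ show that $u,v,q\in L$. Moreover $L\neq\langle u,v,q\rangle$, since $p$ occurs in $H$. The four combinations are thus independent. Setting $x=y=0$ now expresses $p^2$ as $X_1X_2+X_3X_4$ in independent coordinates $X_i$, although the latter is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Apply Corollary~\ref{cor:technique} to $H$, with $n=2$, $m=4$ and $\ell=r-2$. For any $N>2r(r+1)$ we obtain the required form, in $4rN+2$ variables.
\end{proof}

\begin{remark}
For $r=2$ we may take $N=13$, which gives $106$ variables. In characteristic zero we also recover the particular forms $H_n$ of \cite[Theorem~3.2]{BD26}, for all $n\geq107$. They are obtained from $x^2u+xyv+y^2q+p(p-yw)$, with $w$ a third linear variable, by substituting for $p,q,u,v$ sums of at least $26$ squares in disjoint variables. This polynomial is the image of $H$ under $p\mapsto p-yw/2$, $q\mapsto q-w^2/4$, so $H_n$ is a $2$-limit of strength at most $3$. Its strength is exactly $3$, since a linear substitution with $w\mapsto0$ sends it to $H^{[13]}$.
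\end{remark}

\section{Partition Rank}\label{sec:prk}

Take $d$ groups of $n$ variables, indexed by $[d]=\{1,\dots,d\}$. For $I\subseteq[d]$, let $V_I$ be the space of multilinear forms in the groups indexed by $I$. Thus $V_\emptyset=k$ and $V_{[d]}\cong(k^n)^{\otimes d}$. We write $I^c=[d]\setminus I$.

\subsection{Limits of tensors of partition rank two}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
The locus in question is the union of the finitely many sets
\[
X_{I,J}\coloneqq\{AB+CD: A\in V_I,\ B\in V_{I^c},\ C\in V_J,\ D\in V_{J^c}\},\qquad \emptyset\neq I,J\subsetneq[d].
\]
It suffices to enclose each $X_{I,J}$ in a closed set $Y$ of tensors of partition rank at most $2$. We may assume that $I\cap J$ and $K\coloneqq(I\cup J)^c$ are both nonempty: if either is empty, replacing $J$ by $J^c$ makes both nonempty and leaves $X_{I,J}$ unchanged.

Fix a basis $(M_a)$ of $V_K$, and write each $T\in V_{[d]}$ as $\sum_aT_aM_a$ with $T_a\in V_{I\cup J}$. For nonzero $A\in V_I$ and $C\in V_J$, consider the linear map
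\[
\mu\colon E\coloneqq V_{J\setminus I}\oplus V_{I\setminus J}\longrightarrow V_{I\cup J},\qquad (u,v)\longmapsto Au-Cv,
\]
and the condition
\begin{equation}\label{eq:rank}
\dim\Bigl(\im\mu+\sum_a kT_a\Bigr)\leq\dim E.
\end{equation}
This is the vanishing of minors that are homogeneous in $A$ and in $C$, so it defines a closed subset of $\mathbb P(V_I)\times\mathbb P(V_J)\times V_{[d]}$. Its projection $Y\subseteq V_{[d]}$ is closed. If $T=AB+CD\in X_{I,J}$, where we may take $A,C\neq0$, then expanding $B$ and $D$ in the $M_a$ shows that every $T_a$ lies in $\im\mu$. Hence $X_{I,J}\subseteq Y$.

Now let $T\in Y$, and choose $A,C$ satisfying \eqref{eq:rank}. If $\mu$ is injective, then \eqref{eq:rank} puts every $T_a$ in $\im\mu$, so $T\in X_{I,J}$.

Otherwise $Au=Cv$ for some nonzero $u,v$. These forms involve disjoint sets of variables, so they are coprime. Therefore $A=Fv$ and $C=Fu$ for some $F\in V_{I\cap J}$, and $F$ divides every element of $\im\mu$. Any $(u',v')\in\ker\mu$ satisfies $vu'=uv'$, so by coprimality and degrees it is a scalar multiple of $(u,v)$. Thus $\dim\im\mu=\dim E-1$, and by \eqref{eq:rank} there is a single $G\in V_{I\cup J}$ such that all $T_a$ lie in $\im\mu+kG$. Writing $T_a=FF_a+\lambda_aG$ with $F_a\in V_{(I\cup J)\setminus(I\cap J)}$ and $\lambda_a\in k$, we get
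\[
T=F\cdot\sum_aF_aM_a+G\cdot\sum_a\lambda_aM_a.
\]
As $I\cap J$ and $I\cup J$ are nonempty proper subsets of $[d]$, this shows $\prk(T)\leq2$.
\end{proof}

\subsection{Counterexamples in higher partition rank}

We use the grading (T). Take linear variables $x_i,y_i$ of degree $e_i$ for $1\leq i\leq4$, and quadratic variables $p_{ij}$ of degree $\mathbf 1-e_i-e_j$ for $1\leq i<j\leq4$. Put $\Delta_{ij}\coloneqq x_iy_j-x_jy_i$.

\begin{lemma}\label{lem:T}
The quartic $T\coloneqq\sum_{i<j}\Delta_{ij}p_{ij}$ is a $3$-limit of rank $4$.
\end{lemma}

\begin{proof}
The Pl\"ucker relation $\Delta_{12}\Delta_{34}-\Delta_{13}\Delta_{24}+\Delta_{14}\Delta_{23}=0$ gives
\begin{multline*}
(\Delta_{12}+tp_{34})(\Delta_{34}+tp_{12})-(\Delta_{13}-tp_{24})(\Delta_{24}-tp_{13})+(\Delta_{14}+tp_{23})(\Delta_{23}+tp_{14})\\
=t\bigl(T+t(p_{12}p_{34}-p_{13}p_{24}+p_{14}p_{23})\bigr),
\end{multline*}
so $T$ is a $3$-limit. Since $T\in(x_1,\dots,x_4)$, its rank is at most $4$.

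Suppose that $T=g_1h_1+g_2h_2+g_3h_3$, where $g_1,\dots,g_s$ have total degree one and the $6-2s$ factors of the other products have total degree two. Each of the latter involves at most one $p_{ij}$, as these six variables have distinct degrees. So at least $2s$ of the $p_{ij}$ occur in none of them, and differentiating with respect to such a variable gives
\[
\Delta_{ij}=\sum_{a=1}^s g_a\frac{\partial h_a}{\partial p_{ij}}.
\]
Each nonzero summand is a product of linear forms of degrees $e_i$ and $e_j$. As $\Delta_{ij}$ is irreducible, at least two of $g_1,\dots,g_s$ have degree in $\{e_i,e_j\}$. A given $g_a$ has this property for only three pairs $i<j$. Hence $4s\leq3s$, and $s=0$.

All six $p_{ij}$ occur in $T$, so each of the six factors involves a different one. After setting all $x_i$ and $y_i$ to zero, the decomposition says that three distinct monomials with nonzero coefficients sum to zero, which is absurd.
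\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Apply Corollary~\ref{cor:technique} to $T$, with $n=8$, $m=6$, $\ell=r-3$, $\deg\alpha_i=e_1+e_2$ and $\deg\beta_i=e_3+e_4$. For any $N>2r(r+4)$ we obtain the required tensor, in $(k^{rN+2})^{\otimes4}$.
\end{proof}

\begin{remark}
For $r=3$ we may take $N=43$, which gives a tensor in $(k^{131})^{\otimes4}$. We also recover the particular tensors $T_n$ of \cite[Theorem~4.11]{BD26}, for all $n\geq 2+6\cdot43=260$. Up to signs of variables, $T_n$ is obtained from $T$ by taking $x_i,y_i$ to be the first two variables of the $i$-th group and replacing each quadratic variable by the standard dot product of its two groups. So it is a $3$-limit of partition rank at most $4$. Give each of the six dot products its own set of $43$ indices greater than $2$, keep the variables with these indices in its two groups, and set all other variables of index greater than $2$ to zero. This sends $T_n$ to $f^{[43]}$, where $f$ is the image of $T$ under a graded automorphism. Lemmas~\ref{lem:substitution} and~\ref{lem:T} then give $\prk(T_n)=4$.
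\end{remark}

\begin{thebibliography}{BBOV22}

\bibitem[AH20]{AH20}
T.~Ananyan and M.~Hochster, \emph{Small subalgebras of polynomial rings and Stillman's conjecture}, J. Amer. Math. Soc. \textbf{33} (2020), 291--309.

\bibitem[BBOV22]{BBOV22}
E.~Ballico, A.~Bik, A.~Oneto and E.~Ventura, \emph{The set of forms with bounded strength is not closed}, C. R. Math. \textbf{360} (2022), 371--380.

\bibitem[BD26]{BD26}
B.~Baily and A.~Danelon, \emph{Closedness of bounded strength and partition rank loci}, arXiv:2610.28792 (2026).

\bibitem[BDLZ25]{BDLZ25}
A.~Bik, J.~Draisma, A.~Lampert and T.~Ziegler, \emph{Strength and partition rank under limits and field extensions}, arXiv:2502.10007 (2025).

\bibitem[Bik20]{Bik20}
A.~Bik, \emph{Strength and Noetherianity for infinite tensors}, PhD thesis, Universit\"at Bern, 2020.

\bibitem[Bra45]{Bra45}
R.~Brauer, \emph{A note on systems of homogeneous algebraic equations}, Bull. Amer. Math. Soc. \textbf{51} (1945), 749--755.

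\bibitem[DES17]{DES17}
H.~Derksen, R.~H.~Eggermont and A.~Snowden, \emph{Topological noetherianity for cubic polynomials}, Algebra Number Theory \textbf{11} (2017), 2197--2212.

\bibitem[ESS19]{ESS19}
D.~Erman, S.~V~Sam and A.~Snowden, \emph{Big polynomial rings and Stillman's conjecture}, Invent. Math. \textbf{218} (2019), 413--439.

\bibitem[Nas20]{Nas20}
E.~Naslund, \emph{The partition rank of a tensor and $k$-right corners in $\mathbb F_q^n$}, J. Combin. Theory Ser. A \textbf{174} (2020), 105190.

\bibitem[Sch85]{Sch85}
W.~M.~Schmidt, \emph{The density of integer points on homogeneous varieties}, Acta Math. \textbf{154} (1985), 243--296.

\end{thebibliography}
\end{document}
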